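\documentclass[11pt]{amsart}
\usepackage{fullpage,amsthm,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\energysp}{\dot H^1\times L^2}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{A Short Proof of Sequential Soliton Resolution for the \\ Radial Focusing Energy--Critical Wave Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a bounded radial solution of the focusing energy--critical wave equation is, along a sequence of times, a sum of decoupled ground states and a radiation term, up to an error that vanishes in the energy space. In odd dimensions $N\ge5$ this is a theorem of Rodriguez. Our proof covers every $N\ge3$, treats blow--up and global solutions together, and uses neither the Bahouri--G\'erard profile decomposition nor channels of energy. A Volterra inequality along characteristics clears the self--similar region, and a nonlocal multiplier shows that what remains is a Palais--Smale sequence for an ordinary differential equation. We also recover convergence for all times when at most one soliton is present.
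\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{nlw}
\partial_t^2u-\Delta u=|u|^{p-1}u,\quad (t,x)\in\R\times\R^N,\qquad \vec u(0)\in\energysp,
\end{equation}
where $N\ge3$, $p=\frac{N+2}{N-2}$ and $\vec u=(u,\partial_tu)$. Each initial datum generates a maximal solution, whose forward time of existence we call $T_+$. The solution conserves the energy
\[
E(\vec u)=\int_{\R^N}e(\vec u)\,dx,\qquad e(\vec u)=\frac12|\partial_tu|^2+\frac12|\nabla u|^2-\frac1{p+1}|u|^{p+1}.
\]
The nonzero radial stationary solutions in $\dot H^1$ are the rescaled ground states $\pm W_\lambda$, where
\[
W(x)=\Big(1+\frac{|x|^2}{N(N-2)}\Big)^{-\frac{N-2}2},\qquad W_\lambda(x)=\lambda^{-\frac{N-2}2}W(x/\lambda).
\]
A solution is said to be of type II if
\begin{equation}\label{bdd}
\sup_{0\le t<T_+}\|\vec u(t)\|_{\energysp}<\infty .
\end{equation}

Soliton resolution asserts that a radial type II solution separates into rescaled ground states and radiation as $t\to T_+$. Along a sequence of times, this was proved by Duyckaerts, Kenig, and Merle \cite{dkm12} for $N=3$, by C\^ote, Kenig, Lawrie, and Schlag \cite{ckls} for $N=4$, by Rodriguez \cite{rod} for odd $N\ge5$, and by Jia and Kenig \cite{jk} for $N=6$. For the nonradial problem, see \cite{djkm}. The radial resolution is now known for all times, by Duyckaerts, Kenig, and Merle \cite{dkm13,dkm23} in odd dimensions and by Jendrej and Lawrie \cite{jl} for all $N\ge4$. The argument of \cite{jl} takes the sequential result as its starting point.

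In this paper we give a new proof of the four theorems of \cite{rod}, with no restriction on $N\ge3$. We begin with blow--up solutions. Errors written $o(1)$ in the statements are measured in $\energysp$.

\begin{thm}[Blow--up solutions]\label{thm1}
Suppose that $u$ is a radial type II solution and $T_+<\infty$. One can find $(v_0,v_1)\in\energysp$, an integer $J_0\ge1$, signs $\iota_j$, times $t_n\to T_+$ and scales $0<\lambda_{1,n}\ll\dots\ll\lambda_{J_0,n}\ll T_+-t_n$ for which
\[
\vec u(t_n)=(v_0,v_1)+\sum_{j=1}^{J_0}(\iota_jW_{\lambda_{j,n}},0)+o(1).
\]
Moreover, $\int_{|x|\le T_+-t}e(\vec u(t))\,dx\to J_0E(W,0)$ as $t\to T_+$.
\end{thm}

\begin{thm}[Blow--up solutions below $2\|\nabla W\|_{L^2}^2$]\label{below1}
In Theorem \ref{thm1}, suppose also that
\[
\sup_{0\le t<T_+}\int_{|x|\le T_+-t}|\nabla u(t)|^2dx<2\|\nabla W\|_{L^2}^2 .
\]
Then $\vec u(t)=(v_0,v_1)+(\iota W_{\lambda(t)},0)+o(1)$ as $t\to T_+$, for a sign $\iota$ and a continuous function $\lambda(t)>0$ with $\lambda(t)/(T_+-t)\to0$.
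\end{thm}

For global solutions, the fixed pair $(v_0,v_1)$ is replaced by a free wave, that is, a finite energy solution of $\partial_t^2v_L-\Delta v_L=0$.

\begin{thm}[Global solutions]\label{thm2}
Suppose that $u$ is a radial type II solution and $T_+=\infty$. One can find a free wave $v_L$, an integer $J_0\ge0$, signs $\iota_j$, times $t_n\to\infty$ and scales $0<\lambda_{1,n}\ll\dots\ll\lambda_{J_0,n}\ll t_n$ for which
\[
\vec u(t_n)=\vec v_L(t_n)+\sum_{j=1}^{J_0}(\iota_jW_{\lambda_{j,n}},0)+o(1).
\]
Moreover, $E_A=\lim_{t\to\infty}\int_{|x|\le t-A}e(\vec u(t))\,dx$ exists for each $A>0$, and $E_A\to J_0E(W,0)$ as $A\to\infty$.
\end{thm}

\begin{thm}[Global solutions below $2\|\nabla W\|_{L^2}^2$]\label{below2}
In Theorem \ref{thm2}, suppose also that for some $A>0$,
\[
\limsup_{t\to\infty}\int_{|x|\le t-A}|\nabla u(t)|^2dx<2\|\nabla W\|_{L^2}^2 .
\]
Then, as $t\to\infty$, either $\vec u(t)=\vec v_L(t)+o(1)$, or $\vec u(t)=\vec v_L(t)+(\iota W_{\lambda(t)},0)+o(1)$ for a sign $\iota$ and a continuous function $\lambda(t)>0$ with $\lambda(t)/t\to0$.
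\end{thm}

These statements are known, and only the proof is new. The most economical earlier proof of Theorems \ref{thm1} and \ref{thm2} that we know is that of Jia and Kenig \cite{jk}, extended to all $N\ge4$ in \cite{jl}. It avoids the channels of energy used in \cite{rod}, but it still has four substantial parts:
\begin{itemize}
\item the construction of the radiation;
\item an induction, based on the energy flux, that clears the self--similar region;
\item a real--variable lemma that selects times at which two virial averages are controlled at every scale;
\item the linear and nonlinear profile decompositions \cite{bg}, which in high dimensions rest on the stability theory of \cite{stab}.
\end{itemize}
We replace the first two parts by one observation and the last two by another.

The first observation is that $r^{(N-1)/2}u$ solves a one--dimensional wave equation with a source bounded by $Cr^{-3/2}|\psi|$, where $\psi=r^{(N-2)/2}u$ is a bounded function. The source is integrable along outgoing rays, and this produces the radiation. It also yields a linear Volterra inequality, in the variable $t/r$, for the asymptotic size of $\psi$. No smallness or sign condition is involved. The construction of radiation by characteristics follows Shen's work on defocusing equations \cite{shen}. Integration along null lines in the self--similar region goes back to Christodoulou, Shatah, and Tahvildar-Zadeh \cite{ctz,stz}. In those papers and in \cite{ckls,jk} it is applied to energy densities, while we apply it to the amplitude.

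The second observation is that the kinetic energy controls, on average in time, the $\dot H^{-1}$ norm of $\Delta u+|u|^{p-1}u$. Once the usual virial identity \cite{dkm11} has made the kinetic energy small, the solution is therefore a Palais--Smale sequence at well--chosen times. Strong convergence then follows from elliptic bubbling, as in Struwe \cite{struwe}. The idea of using a second multiplier is due to Jia and Kenig, who take $u$ itself. Ours is a nonlocal correction of $u$, adapted from the Lyapunov functional of Haraux and Jendoubi \cite{hj} for damped wave equations.

The paper is organized as follows. Section 2 recalls the Cauchy theory and the radiation field of a free wave, and proves the elliptic bubbling lemma. In Section 3 we construct the radiation and clear the self--similar region. In Section 4 we prove Theorems \ref{thm1} and \ref{thm2}, which need no outside result beyond those recalled in Section 2. In Section 5 we deduce Theorems \ref{below1} and \ref{below2} by a no--return argument in the tradition of \cite{dm,kns,jl}. The only further input there is the Bianchi--Egnell inequality.

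\section{Preliminaries}

In this section we fix notation and collect the tools for the proof. All functions are radial, $r=|x|$, and Lebesgue measure is normalized so that $dx=r^{N-1}dr$. Constants $C$ may depend on $N$ and on the bound \eqref{bdd}.

\subsection{Cauchy problem}\label{cauchy}
We need two facts from the local theory; see \cite{km} for $N\le5$ and \cite{stab} for $N\ge6$. First, $\vec u$ is continuous in $\energysp$, solves \eqref{nlw} in the sense of distributions, and has constant energy. Second, the time of existence is bounded below on compact sets of data. Thus, if $T_+<\infty$, then $\vec u(t_n)$ does not converge in $\energysp$ for any $t_n\to T_+$.

\subsection{Logarithmic coordinates}
Let $\HH$ be the radial part of $\energysp$. Throughout, $k=\frac{N-2}2$ and $y=\log r$. The substitution
\begin{equation}\label{log}
\vec g=(g_0,g_1)\longmapsto(\phi,\dot\phi)=(r^kg_0,\,r^{k+1}g_1)
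\end{equation}
is an isometry of $\HH$ onto $H^1(\R_y)\times L^2(\R_y)$, where $\|\phi\|_{H^1}^2=\int(\phi_y^2+k^2\phi^2)\,dy$. We write $\|\cdot\|_2$ and $\la\cdot,\cdot\ra$ for the norm and pairing of $L^2(dy)$. Dilations become translations in $y$, and the energy becomes
\[
E(\phi,\dot\phi)=\int\Big(\frac12\dot\phi^2+\frac12\phi_y^2+\Phi(\phi)\Big)dy,\qquad \Phi(z)=\frac{k^2}2z^2-\frac{|z|^{p+1}}{p+1}.
\]
The stationary equation reads $P(\phi)=0$, where
\[
P(\phi)=-\phi_{yy}+\Phi'(\phi).
\]
The ground state becomes $Q(y)=e^{ky}W(e^y)$, which satisfies
\[
|Q|+|Q_y|\le Ce^{-|y|/2},\qquad \|Q\|_{H^1}^2=\int Q^{p+1}dy=NE(W,0).
\]

Every $\phi\in H^1(\R)$ vanishes at $\pm\infty$ and obeys
\begin{equation}\label{sup}
\sup_{y\ge y_0}\phi(y)^2\le\int_{y_0}^\infty(\phi_y^2+\phi^2)\,dy .
\end{equation}
Hence $|r^kg_0|\le C\|\vec g\|_\HH$, and there is $\eta_0>0$ such that
\begin{equation}\label{small}
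\|\vec g\|_\HH^2\le\eta_0\implies E(\vec g)\ge\tfrac14\|\vec g\|_\HH^2 .
\end{equation}
We use the local norms
\[
\|\vec g\|_{(r_1,r_2)}^2=\int_{r_1}^{r_2}\big(|\partial_rg_0|^2+r^{-2}g_0^2+g_1^2\big)r^{N-1}dr .
\]
The norm $\|\cdot\|_{(0,\infty)}$ is equivalent to that of $\HH$. For $\vec g$ and $\vec f$ in a bounded subset of $\HH$, the pointwise bound on $r^kg_0$ and $r^kf_0$ gives
\begin{equation}\label{lip}
\int_{r_1<|x|<r_2}|e(\vec g)-e(\vec f)|\,dx\le C\|\vec g-\vec f\|_{(r_1,r_2)} .
\end{equation}

\subsection{Linear behavior}
The following is the radial case of Friedlander's theorem on radiation fields \cite{fried}; see \cite[Theorem 2.1]{dkm19} for a proof in all dimensions $N\ge3$.

\begin{ppn}\label{fried}
For every $G\in L^2(\R)$ there is a radial free wave $v_L$ such that the three functions
\[
r^{\frac{N-1}2}\partial_tv_L(t,r)-\tfrac12G(t-r),\qquad r^{\frac{N-1}2}\partial_rv_L(t,r)+\tfrac12G(t-r),\qquad r^{\frac{N-3}2}v_L(t,r)
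\]
tend to $0$ in $L^2((0,\infty),dr)$ as $t\to+\infty$.
\end{ppn}

\subsection{Palais--Smale sequences}
The next lemma is the radial case of Struwe's global compactness theorem \cite{struwe}. In the variable $y$ its proof is elementary.

\begin{lem}\label{ps}
Let $\phi_n$ be bounded in $H^1(\R)$, with $P(\phi_n)\to0$ in $H^{-1}(\R)$. After extraction, there are $J\ge0$, signs $\iota_j$ and points $y_{j,n}$ with $y_{j+1,n}-y_{j,n}\to+\infty$ such that
\[
g_n:=\phi_n-\sum_{j=1}^J\iota_jQ(\cdot-y_{j,n})\to0\quad\text{in }H^1 .
\]
In particular, $\|\phi_n\|_{H^1}^2\to J\|Q\|_{H^1}^2$ and $E(\phi_n,0)\to JE(W,0)$.
\end{lem}

\begin{proof}
Let $0\ne\phi\in H^1$ solve $P(\phi)=0$. Then $\frac12\phi_y^2-\Phi(\phi)$ is constant and integrable, so it vanishes. The maximum of $|\phi|$ is therefore the unique positive zero of $\Phi$. By uniqueness for the ODE, $\phi$ is a translate of $\pm Q$. Since weak convergence in $H^1$ implies locally uniform convergence, every weak limit of translates of $\phi_n$ is either $0$ or a translate of $\pm Q$.

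Suppose that we have found $J\ge0$ mutually diverging sequences $y_{j,n}$ with $\phi_n(\cdot+y_{j,n})\rightharpoonup\iota_jQ$, and define $g_n$ as in the statement. Then $g_n(\cdot+y_{j,n})\rightharpoonup0$ for each $j$, so
\begin{equation}\label{pyth}
\|\phi_n\|_{H^1}^2=J\|Q\|_{H^1}^2+\|g_n\|_{H^1}^2+o(1).
\end{equation}
If $\|g_n\|_{L^\infty}\not\to0$, then along a subsequence $|g_n(y_n)|\ge c>0$ for some points $y_n$. These points diverge from every $y_{j,n}$, so $\phi_n(\cdot+y_n)$ has a nonzero weak limit along a further subsequence, and we can increase $J$ by one. By \eqref{pyth} this process stops, and then $\|g_n\|_{L^\infty}\to0$.

It follows that $g_n\to0$ in $L^{p+1}$, and so $\int|\phi_n|^{p+1}\to J\int Q^{p+1}=J\|Q\|_{H^1}^2$. But
\[
\|\phi_n\|_{H^1}^2-\int|\phi_n|^{p+1}=\la P(\phi_n),\phi_n\ra\to0 .
\]
Now \eqref{pyth} gives $g_n\to0$ in $H^1$. A last extraction puts the $y_{j,n}$ in increasing order.
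\end{proof}

\section{Self--similar regions}

In this section we construct the radiation and show that it accounts for the solution outside any narrow cone around the time axis.

In the blow--up case we reverse time and rescale, so that $\vec u$ is bounded on $(0,1]$ and blows up as $t\to0^+$. The quantity $T_+-t$ in the theorems becomes $t$. We keep this convention for the rest of the paper, and set
\[
T_*=0,\quad T=1\quad\text{(blow--up case)},\qquad T_*=T=+\infty\quad\text{(global case)}.
\]
Thus $T_*$ is the time that we approach, and $T$ is the right endpoint of the time interval.

\subsection{Extraction of the radiation}
Let
\[
\psi=r^ku,\qquad w=r^{1/2}\psi,\qquad w_\pm=\partial_tw\pm\partial_rw .
\]
The function $\psi$ is continuous and bounded, and $\|\vec u(t)\|_{(r_1,r_2)}$ is comparable to the norm of $(w_+,w_-,w/r)$ in $L^2((r_1,r_2),dr)$. In this section $L^2$ norms are taken with respect to $dr$. For $r>0$, equation \eqref{nlw} reads
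\begin{equation}\label{source}
(\partial_t\mp\partial_r)w_\pm=F:=r^{-3/2}\big(|\psi|^{p-1}-k^2+\tfrac14\big)\psi,\qquad |F|\le Cr^{-3/2}|\psi|\le Cr^{-3/2}.
\end{equation}
Hence, for all times $s,t$ and almost every $r$ for which the path of integration lies in $\{r>0\}$,
\begin{equation}\label{char}
w_\pm(t,r)=w_\pm\big(s,r\pm(t-s)\big)+\int_s^tF\big(\tau,r\pm(t-\tau)\big)\,d\tau .
\end{equation}

For $0<t<R/2$ we have $\|F(t,\cdot\mp t)\|_{L^2(R,\infty)}+\|\partial_tw(t)/r\|_{L^2(R,\infty)}\le C/R$. So the maps $t\mapsto w_\pm(t,\cdot\mp t)$ and $t\mapsto w(t)/r$ are Lipschitz with values in $L^2(R,\infty)$. In the blow--up case, this and the continuity of translations show that $\vec u(t)$ converges as $t\to0$ in each norm $\|\cdot\|_{(R,\infty)}$, $R>0$. By \eqref{bdd} the limit $(v_0,v_1)$ lies in $\HH$. We set $\vec u(0)=(v_0,v_1)$, and then \eqref{char} holds for $s=0$ too. In both cases, the same two bounds give, for $K\ge2$,
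\begin{equation}\label{far}
\|w_\pm(t)-w_\pm(0,\cdot\pm t)\|_{L^2(Kt,\infty)}+\|(w(t)-w(0))/r\|_{L^2(Kt,\infty)}\le C/K .
\end{equation}

Since $r^{-3/2}$ is integrable at infinity, \eqref{char} shows that $G(s)=\lim_{t\to T}w_-(t,t-s)$ exists in $L^2_{\rm loc}(-\infty,T)$. By Fatou's lemma $G\in L^2(-\infty,T)$, and
\begin{equation}\label{rad}
w_-(t,r)=G(t-r)-\int_t^TF(\tau,r+\tau-t)\,d\tau .
\end{equation}
In the global case, let $v_L$ be the free wave that Proposition \ref{fried} associates to $G$. Define
\[
\vec v(t)=\begin{cases}(v_0,v_1)&\text{in the blow--up case},\\ \vec v_L(t)&\text{in the global case},\end{cases}
\qquad \vec a(t)=\vec u(t)-\vec v(t),
\]
and let $a(t)$ be the first component of $\vec a(t)$. The aim of this section is the following.

\begin{ppn}\label{ext}
For every $c\in(0,1)$,
\[
\lim_{t\to T_*}\Big(\|\vec a(t)\|_{(ct,\infty)}+\|\vec v(t)\|_{(0,ct)}\Big)=0 .
\]
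\end{ppn}

\subsection{Exclusion of energy in the self--similar region}
We first show that the amplitude vanishes along rays. In the blow--up case we extend $\psi$ by zero for $t>1$.

\begin{lem}\label{amp}
For all $t\ge0$ and $r>0$, $\psi(\ell t,\ell r)\to0$ as $\ell\to T_*$.
\end{lem}

\begin{proof}
\emph{Step 1: An integral inequality.} For $r\ne t$, let $\Gamma(t,r)$ be the part of the line $t'-r'=t-r$ given by $0\le t'\le t$ if $r>t$, and by $t'\ge t$ if $r<t$. With this choice,
\begin{equation}\label{gamma}
t'/r'\le t/r\quad\text{and}\quad r'\ge\min(r,|r-t|)\qquad\text{on }\Gamma(t,r).
\end{equation}
Let $g(s)=|w_-(0,s)|+|G(s)|$, with $G=0$ for $s\ge T$, so that $g\in L^2(0,\infty)$. Using \eqref{char} with $s=0$ when $r>t$, and \eqref{rad} when $r<t$, we get
\[
|w_-(t,r)|\le g(|t-r|)+C\int_{\Gamma(t,r)}|\psi(t',r')|\,(r')^{-3/2}dr' .
\]
We insert this into the identity $w(t,r)=w(0,r+t)+\int_0^tw_-(t-\sigma,r+\sigma)\,d\sigma$ and obtain
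\begin{equation}\label{rep}
|w(t,r)|\le|w(0,r+t)|+\int_0^{r+t}g\,ds+C\int_0^t\!\int_{\Gamma(t-\sigma,r+\sigma)}|\psi(t',r')|\,(r')^{-3/2}dr'\,d\sigma .
\end{equation}
This holds at first for almost every $r$, and then for every $r$ because both sides are continuous in $r$.

\emph{Step 2: A Volterra argument.} For $\theta\ge0$, let
\[
m(\theta)=\limsup_{\ell\to T_*}|\psi(\ell\theta,\ell)|,\qquad M(\theta)=\sup_{[0,\theta]}m .
\]
The function $M$ is bounded and nondecreasing. Also $M(0)=0$, since $\psi(0,r)\to0$ as $r\to0$ and as $r\to\infty$. We must show that $M\equiv0$.

Apply \eqref{rep} at $(t,r)=(\ell\theta,\ell)$ and divide by $\ell^{1/2}$. The first term on the right tends to $0$, by the decay of $\psi(0,\cdot)$. So does the second, because any $g\in L^2(0,\infty)$ satisfies $\int_0^Lg=o(L^{1/2})$ both as $L\to0$ and as $L\to\infty$. After a change of variables, the third term is
\[
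C\int_0^\theta\!\int_{\Gamma(\theta-\sigma,1+\sigma)}|\psi(\ell t',\ell r')|\,(r')^{-3/2}dr'\,d\sigma .
\]
By \eqref{gamma}, on the path of integration we have $t'/r'\le\theta-\sigma$ and $r'\ge\min(1,|1+2\sigma-\theta|)$. In particular the kernel is integrable. As $\psi$ is bounded, the reverse Fatou lemma gives
\[
m(\theta)\le C\int_0^\theta M(\theta-\sigma)\big(1+|1+2\sigma-\theta|^{-1/2}\big)\,d\sigma .
\]
Suppose that $M(\theta_0)=0$, and let $\theta\le\theta_0+\kappa$. Only $\sigma<\kappa$ contributes to the integral, so
\[
M(\theta_0+\kappa)\le C(\kappa+\sqrt\kappa)\,M(\theta_0+\kappa).
\]
For a small $\kappa>0$ independent of $\theta_0$, this forces $M(\theta_0+\kappa)=0$. By induction, $M\equiv0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ext}]
Fix $K\ge2$. Consider the integrals of $F$ in the formula \eqref{char} for $w_+$ with $s=0$, and in \eqref{rad}. Evaluate them at $r=t\rho$ and multiply by $t^{1/2}$. By \eqref{source} the results are bounded by $C\rho^{-1/2}$. By Lemma \ref{amp} and dominated convergence, they tend to $0$ for each $\rho$ as $t\to T_*$. The same is true of $t^{1/2}w(t,r)/r=\rho^{-1/2}\psi(t,t\rho)$. All three therefore tend to $0$ in $L^2((c,K),d\rho)$. Since also $\|w_+(0)\|_{L^2((1+c)t,(1+K)t)}\to0$, we conclude that
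\begin{equation}\label{mid}
\|w_+(t)\|_{L^2(ct,Kt)}+\|w_-(t)-G(t-\cdot)\|_{L^2(ct,Kt)}+\|w(t)/r\|_{L^2(ct,Kt)}\to0 .
\end{equation}

In the blow--up case, $\|G(t-\cdot)\|_{L^2(ct,Kt)}$ and $\|\vec v\|_{(0,Kt)}$ tend to $0$, because the intervals shrink. So \eqref{mid} gives $\|\vec a(t)\|_{(ct,Kt)}\to0$. By \eqref{far} and the continuity of translations, $\|\vec a(t)\|_{(Kt,\infty)}\le C/K+o(1)$.

In the global case, Proposition \ref{fried} and \eqref{mid} give $\|\vec a(t)\|_{(ct,Kt)}\to0$. Proposition \ref{fried} also gives $\|\vec v(t)\|_{(0,ct)}+\|\vec v(t)\|_{(Kt,\infty)}\to0$. By \eqref{far}, $\|\vec u(t)\|_{(Kt,\infty)}\le C/K+o(1)$.

In both cases we finish by letting $K\to\infty$.
\end{proof}

\begin{cor}\label{energy}
The limit $E_*=\lim_{t\to T_*}E(\vec a(t))$ exists. In the blow--up case, $\int_{|x|\le t}e(\vec u(t))\,dx\to E_*$. In the global case, $E_A$ exists for every $A>0$, and $E_A\to E_*$ as $A\to\infty$.
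\end{cor}

\begin{proof}
Splitting the integrals at $|x|=t/2$ and using \eqref{lip} and Proposition \ref{ext}, we find that $E(\vec u)=E(\vec a(t))+E(\vec v(t))+o(1)$. In the blow--up case, it follows that $E_*=E(\vec u)-E(v_0,v_1)$. Likewise $\int_{|x|>t}e(\vec u(t))\,dx\to E(v_0,v_1)$, which proves the claim in this case.

In the global case, Proposition \ref{fried} and the bound $|v_L|^{p+1}\le Cr^{-2}v_L^2$ give $E(\vec v(t))\to\frac14\int_\R G^2$. In the same way,
\[
\int_{|x|>t-A}e(\vec u(t))\,dx=\int_{|x|>t-A}e(\vec v(t))\,dx+o(1)\to\frac14\int_{-\infty}^AG^2 .
\]
Thus $E_*=E(\vec u)-\frac14\int_\R G^2$ and $E_A=E(\vec u)-\frac14\int_{-\infty}^AG^2$.
\end{proof}

\section{Expansion into rescaled solitons}

In this section we show that $a(t)$ is a Palais--Smale sequence at suitable times, and deduce Theorems \ref{thm1} and \ref{thm2}.

\subsection{Renormalization}\label{renorm}
Fix a smooth function $0\le\chi\le1$ with $\chi(r)=1$ for $r\le1$ and $\chi(r)=0$ for $r\ge2$. For $\ell$ near $T_*$ and $t\in I=[1,3]$, set
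\[
\phi(t,y)=\chi(4r)\,\psi(\ell t,\ell r),\qquad \vec\phi=(\phi,r\phi_t),\qquad r=e^y .
\]
We suppress the dependence on $\ell$. The function $\psi$ solves $r^2\psi_{tt}+P(\psi)=0$, and this equation is invariant under the rescaling. Therefore
\begin{equation}\label{eqphi}
r^2\phi_{tt}+P(\phi)=h,
\end{equation}
where $h$ is supported in $\frac14\le r\le\frac12$ and is bounded by $C(|\psi|+|\psi_y|)(\ell t,\ell r)$.

By Proposition \ref{ext}, the following holds as $\ell\to T_*$, uniformly for $t\in I$. The pair $\vec\phi(t)$ differs by $o(1)$ in $H^1\times L^2$ from the image of $\vec a(\ell t)$ under \eqref{log}, evaluated at $y+\log\ell$. In particular it is bounded, and
\begin{equation}\label{vanish}
E(\vec\phi(t))\to E_*,\qquad \|h(t)\|_2\to0,\qquad \|r\phi(t)\|_2+\|r\phi_y(t)\|_2\to0 .
\end{equation}
For the last limit, the region $r\le c$ contributes $O(c)$, and the region $c\le r\le\frac12$ contributes $O(\|\vec u(\ell t)\|_{(c\ell,\ell/2)})=o(1)$.

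Multiplying \eqref{eqphi} by $\phi_y$, $\phi$ and $\phi_t$ gives
\begin{align}
\partial_t(r^2\phi_t\phi_y)&=\partial_y\big(\tfrac12r^2\phi_t^2+\tfrac12\phi_y^2-\Phi(\phi)\big)-r^2\phi_t^2+h\phi_y,\label{id1}\\
\partial_t(r^2\phi_t\phi)&=\partial_y(\phi\phi_y)+r^2\phi_t^2-\phi_y^2-\phi\,\Phi'(\phi)+h\phi,\label{id2}\\
\partial_t\big(\tfrac12r^2\phi_t^2+\tfrac12\phi_y^2+\Phi(\phi)\big)&=\partial_y(\phi_t\phi_y)+h\phi_t .\label{id3}
\end{align}
These hold in the sense of distributions, by mollification in $(t,r)$, since $\phi\in H^1_{\rm loc}$ and $\phi_{tt}-\phi_{rr}\in L^2_{\rm loc}$ for $r>0$. All densities in \eqref{id1} and \eqref{id2} lie in $C(I;L^1(dy))$, so these two identities may be integrated over $y\in\R$. Identities \eqref{id2} and \eqref{id3} are needed only in Section 5.

\subsection{The Palais--Smale property}

\begin{ppn}\label{avg}
As $\ell\to T_*$,
\[
\int_I\Big(\|r\phi_t\|_2^2+\|P(\phi)\|_{H^{-1}}^2\Big)dt\to0 .
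\]
\end{ppn}

\begin{proof}
\emph{Step 1: The kinetic energy.} By \eqref{id1} and \eqref{vanish},
\[
\int_I\|r\phi_t\|_2^2\,dt=-\Big[\la r\phi_t,r\phi_y\ra\Big]_{t=1}^{t=3}+\int_I\la h,\phi_y\ra\,dt\to0 .
\]

\emph{Step 2: The stationary equation.} We use the multiplier
\[
\zeta=(4-\partial_y^2)^{-1}P(\phi)=\phi+(4-\partial_y^2)^{-1}\big(\Phi'(\phi)-4\phi\big).
\]
It is bounded and continuous in $t$ with values in $H^1$, and $\la P(\phi),\zeta\ra$ is comparable to $\|P(\phi)\|_{H^{-1}}^2$.

The operator $(4-\partial_y^2)^{-1}$ is convolution with $\frac14e^{-2|y|}$. Since $e^ye^{-2|y|}$ is integrable, Young's inequality gives $\|r(4-\partial_y^2)^{-1}g\|_2\le C\|rg\|_2$. Now $\phi$ is bounded, and $\Phi'$ is locally Lipschitz with $\Phi'(0)=0$. Hence
\begin{equation}\label{zeta}
\|r\zeta(t)\|_2\le C\|r\phi(t)\|_2,\qquad \|r(\zeta(t')-\zeta(t))\|_2\le C\|r(\phi(t')-\phi(t))\|_2 .
\end{equation}

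Let $Z(t)=\la r\phi_t,r\zeta\ra$. By \eqref{zeta} and \eqref{vanish}, $Z\to0$ uniformly on $I$. Write
\[
Z(t')-Z(t)=\big\la r^2\phi_t(t')-r^2\phi_t(t),\,\zeta(t')\big\ra+\big\la r\phi_t(t),\,r(\zeta(t')-\zeta(t))\big\ra .
\]
By \eqref{eqphi}, $r^2\phi_t$ is $C^1$ in $t$ with values in $H^{-1}$, and its derivative is $h-P(\phi)$. Also, $r\phi$ is $C^1$ with values in $L^2$. It follows from \eqref{zeta} that $Z$ is Lipschitz and that, almost everywhere,
\[
Z'\le-\la P(\phi),\zeta\ra+\la h,\zeta\ra+C\|r\phi_t\|_2^2 .
\]
We integrate over $I$. Step 1 and \eqref{vanish} then give $\int_I\la P(\phi),\zeta\ra\,dt\to0$.
\end{proof}

\subsection{Expansion in the energy space}

\begin{cor}\label{good}
The number $J_0=E_*/E(W,0)$ is a nonnegative integer. Let $\ell_n\to T_*$, let $\phi_n$ be the corresponding functions, and let $I'\subset I$ be an interval of positive length. After extraction, there are $s_n\in I'$, signs $\iota_j$ and points $y_{j,n}\to-\infty$ with $y_{j+1,n}-y_{j,n}\to+\infty$ such that
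\[
\vec\phi_n(s_n)=\sum_{j=1}^{J_0}\big(\iota_jQ(\cdot-y_{j,n}),0\big)+o(1)\quad\text{in }H^1\times L^2 .
\]
\end{cor}

\begin{proof}
By Proposition \ref{avg}, we can choose $s_n\in I'$ at which $\|r\partial_t\phi_n\|_2+\|P(\phi_n)\|_{H^{-1}}\to0$. Lemma \ref{ps} gives the expansion with some number $J$ of terms, and \eqref{vanish} gives $JE(W,0)=E_*$. Finally, \eqref{vanish} shows that $\phi_n(s_n)\to0$ in $L^2(y_0,\infty)$ for every $y_0$. This forces $y_{j,n}\to-\infty$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Apply Corollary \ref{good} to any sequence $\ell_n\to T_*$, and put $t_n=\ell_ns_n$ and $\lambda_{j,n}=\ell_ne^{y_{j,n}}$. In the original variables,
\begin{equation}\label{exp}
\vec a(t_n)=\sum_{j=1}^{J_0}(\iota_jW_{\lambda_{j,n}},0)+o(1),\qquad \lambda_{1,n}\ll\dots\ll\lambda_{J_0,n}\ll t_n .
\end{equation}
The statements about the energy follow from Corollary \ref{energy}, since $E_*=J_0E(W,0)$. In the blow--up case, $J_0=0$ would give $\vec u(t_n)\to(v_0,v_1)$ in $\HH$, which is excluded by Section \ref{cauchy}. Hence $J_0\ge1$.
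\end{proof}

\section{Solutions with at most one soliton}

In this section we prove Theorems \ref{below1} and \ref{below2}. By \eqref{exp} and Proposition \ref{ext}, either hypothesis gives
\[
J_0\|\nabla W\|_{L^2}^2=\lim_{n\to\infty}\|\nabla a(t_n)\|_{L^2}^2=\lim_{n\to\infty}\int_{|x|\le t_n/2}|\nabla u(t_n)|^2dx<2\|\nabla W\|_{L^2}^2 .
\]
So $J_0\le1$. We make no other use of these hypotheses.

\subsection{A variational estimate}
Let $S$ be the largest constant such that $S\|g\|_{L^{p+1}}^2\le\|\nabla g\|_{L^2}^2$ on $\dot H^1(\R^N)$. Equality holds for $g=W$. Bianchi and Egnell \cite{be} proved that for some $c=c(N)>0$ and all $g\in\dot H^1(\R^N)$,
\begin{equation}\label{be}
\|\nabla g\|_{L^2}^2-S\|g\|_{L^{p+1}}^2\ge c\inf_{\alpha\in\R,\ \mu>0,\ z\in\R^N}\big\|g-\alpha W_\mu(\cdot-z)\big\|_{\dot H^1}^2 .
\end{equation}
For radial $g$ we may take $z=0$, at the cost of a factor $9$. Indeed, if $g$ is within $d$ of $\alpha W_\mu(\cdot-z)$, then it is also within $d$ of $\alpha W_\mu(\cdot+z)$. The quantity $\|W(\cdot-z)-W\|_{\dot H^1}^2=2\|W\|_{\dot H^1}^2-2(W^p*W)(z)$ increases with $|z|$, because a convolution of radially decreasing functions is radially decreasing. So $\alpha W_\mu$ is within $2d$ of $\alpha W_\mu(\cdot-z)$, and hence within $3d$ of $g$.

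Set $\delta(\phi)=\|\phi\|_{H^1}^2-\|Q\|_{H^1}^2$.

\begin{lem}\label{var}
There is $\eps_0>0$ with the following property. If $0<\eps\le\eps_0$, $|\delta(\phi)|\le\eps$ and $E(\phi,\dot\phi)\le E(W,0)+\eps^2$, then for some sign $\iota$ and some $\mu>0$,
\[
\|\dot\phi\|_2+\|\phi-\iota Q(\cdot-\log\mu)\|_{H^1}\le C\eps .
\]
\end{lem}

\begin{proof}
Let $q=\frac{p+1}2$ and $X_0=\|Q\|_{H^1}^2$. Put $X=\|\phi\|_{H^1}^2/X_0$ and $Y=S\|\phi\|_{L^{p+1}}^2/X_0$. Then $Y\le X=1+O(\eps)$ and $\int|\phi|^{p+1}=X_0Y^q$, so
\[
E(\phi,\dot\phi)=\frac12\|\dot\phi\|_2^2+X_0\Big(\frac X2-\frac{X^q}{2q}\Big)+\frac{X_0}{2q}\big(X^q-Y^q\big).
\]
The middle term has a critical point at $X=1$, so it equals $E(W,0)+O(\eps^2)$. Since $X^q-Y^q\ge X^{q-1}(X-Y)$, we get $\|\dot\phi\|_2^2+X-Y\le C\eps^2$. By \eqref{be}, $\phi$ is within $C\eps$ of some $\alpha Q(\cdot-\log\mu)$. Finally, $X=1+O(\eps)$ gives $|\alpha|=1+O(\eps)$.
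\end{proof}

\subsection{The no--return argument}

\begin{ppn}\label{noreturn}
If $J_0=1$, then $\|\nabla a(t)\|_{L^2}\to\|\nabla W\|_{L^2}$ as $t\to T_*$.
\end{ppn}

\begin{proof}
\emph{Step 1: Choice of an interval.} Suppose not. Then there are $0<\eta<\min(\eps_0,\eta_0)$ and $\ell_n\to T_*$ such that the functions $\phi=\phi_n$ of Section \ref{renorm} satisfy $|\delta(\phi(2))|>\eta$. We drop the index $n$ and write $\delta(t)=\delta(\phi(t))$. Constants below do not depend on $n$.

By Corollary \ref{good}, after extraction, the minima of $|\delta|$ on $[1,2]$ and on $[2,3]$ tend to $0$. By \eqref{vanish}, we can choose $\eps=\eps_n\to0$ larger than both minima and such that
\begin{equation}\label{defect}
|E(\vec\phi(t))-E(W,0)|+\|h(t)\|_2\le\eps^2\qquad\text{for }t\in I .
\end{equation}
For large $n$, let $t_1$ be the last time before $2$, and $t_2$ the first time after $2$, at which $|\delta|=\eps$. On $[t_1,t_2]$ we have $|\delta|\ge\eps$, and $\delta$ has constant sign. By Lemma \ref{var},
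\begin{equation}\label{ends}
\|r\phi_t(t_i)\|_2+\|\phi(t_i)-\iota_iQ(\cdot-\log\mu_i)\|_{H^1}\le C\eps,\qquad i=1,2 .
\end{equation}
We assume that $\mu_1\ge\mu_2$. In the other case, exchange the roles of $t_1$ and $t_2$ below.

\emph{Step 2: The exterior energy.} Let $R=\eps^{-3/2}$ and $\rho_i(t)=R\mu_i+|t-t_i|$. We claim that
\begin{equation}\label{tail}
\int_{r>\rho_i(t)}\big(r^2\phi_t^2+\phi_y^2+\phi^2\big)\,dy\le C\eps^{3/2}\qquad\text{for }t\in[t_1,t_2],\ i=1,2 .
\end{equation}
At $t=t_i$, the left side is at most $C(\eps^2+R^{-1})$, by \eqref{ends} and the decay of $Q$. As long as it stays below a small fixed constant, \eqref{sup} shows that $|\phi|$ is small in the region $r\ge\rho_i(t)$. In that region $\Phi(\phi)$ is then comparable to $\phi^2$, so the energy of the region is comparable to the left side of \eqref{tail}. Moreover, the flux $\frac12(r\phi_t\pm\phi_y)^2+\Phi(\phi)$ through its boundary is nonnegative. By \eqref{id3} and \eqref{defect}, the energy of the region grows by at most $\int_I\int|h\phi_t|\,dy\,dt\le C\eps^2$ as $t$ moves away from $t_i$. A continuity argument proves \eqref{tail}.

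\emph{Step 3: A virial estimate.} Let $\rho=\min(\rho_1,\rho_2)$ and $\beta=\frac{N-2}{2(N-1)}$, and set
\[
V(t)=\int\chi\big(r/\rho(t)\big)\,r^2\phi_t\,(\phi_y+\beta\phi)\,dy .
\]
Since $|\rho'|\le1$, the derivatives $\partial_y$ and $r\partial_t$ of the cutoff are bounded. By \eqref{tail}, all errors caused by the cutoff in \eqref{id1} and \eqref{id2} are $O(\eps^{3/2})$. The terms containing $h$ are $O(\eps^2)$. Thus
\begin{align*}
V'&=-(1-\beta)\|r\phi_t\|_2^2-\beta\|\phi\|_{H^1}^2+\beta\int|\phi|^{p+1}dy+O(\eps^{3/2})\\
&=\frac{\|\phi\|_{H^1}^2-NE(\vec\phi)}{N-1}+O(\eps^{3/2})=\frac{\delta}{N-1}+O(\eps^{3/2}),
\end{align*}
where the last equality uses \eqref{defect} and $NE(W,0)=\|Q\|_{H^1}^2$. At $t=t_i$ the cutoff is supported in $r\le2R\mu_i$. So \eqref{ends} and the decay of $Q$ give
\[
|V(t_i)|\le C\eps\big(\eps R+R^{1/2}\big)\mu_i\le C\eps^{1/4}\mu_1 .
\]
As $\delta$ has constant sign and $|\delta|\ge\eps\gg\eps^{3/2}$, we conclude that
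\begin{equation}\label{intdelta}
\int_{t_1}^{t_2}|\delta(t)|\,dt\le C\eps^{1/4}\mu_1 .
\end{equation}

\emph{Step 4: The contradiction.} Let $t_0\in(t_1,t_2)$ be the time closest to $t_1$ at which $|\delta|=\eta$. Between $t_1$ and $t_0$, Lemma \ref{var} applies with $|\delta(t)|$ in place of $\eps$, and gives $\|r\phi_t\|_2\le C|\delta(t)|$. By \eqref{intdelta},
\[
\|r(\phi(t_0)-\phi(t_1))\|_2\le C\eps^{1/4}\mu_1 .
\]
Let $g_n=\iota_1\phi(t_0,\cdot+\log\mu_1)-Q$. The last estimate and \eqref{ends} show that $g_n\to0$ in $L^2_{\rm loc}$. Since $g_n$ is bounded in $H^1$, it tends to $0$ weakly and locally uniformly. Therefore
\[
\delta(t_0)=\|g_n\|_{H^1}^2+o(1),\qquad E(\vec\phi(t_0))\ge E(Q+g_n,0)=E(W,0)+E(g_n,0)+o(1).
\]
The first relation forces $\|g_n\|_{H^1}^2\to\eta$. Then \eqref{small} gives $E(\vec\phi(t_0))\ge E(W,0)+\eta/4+o(1)$, contrary to \eqref{defect}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{below1} and \ref{below2}]
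Suppose first that $J_0=0$, which occurs only in the global case. Then $E(\vec a(t))\to0$. By \eqref{small}, for each $\eta\in(0,\eta_0]$ we have $\|\vec a(t)\|_\HH^2\ne\eta$ for all large $t$. Since $\vec a$ is continuous and $\vec a(t_n)\to0$, it follows that $\vec a(t)\to0$.

Suppose now that $J_0=1$. Then $E(\vec a(t))\to E(W,0)$, so Proposition \ref{noreturn} and Lemma \ref{var} give
\[
\vec a(t)=(\iota(t)W_{\mu(t)},0)+o(1)\qquad\text{as }t\to T_* .
\]
Proposition \ref{ext} implies that $\mu(t)/t\to0$. The continuous function $\int|a(t)|^pa(t)\,dx$ equals $\iota(t)\int W^{p+1}dx+o(1)$, so $\iota(t)$ is eventually constant.

To obtain a continuous scale, define $\lambda(t)$ by
\[
\int\frac{|a(t,x)|^{p+1}}{1+|x|/\lambda(t)}\,dx=\int\frac{W(x)^{p+1}}{1+|x|}\,dx .
\]
The left side is jointly continuous in $(t,\lambda)$ and strictly increasing in $\lambda$. For each fixed $\kappa>0$, its value at $\lambda=\kappa\mu(t)$ tends to $\int W^{p+1}(1+|x|/\kappa)^{-1}dx$. Hence, for $t$ near $T_*$, the solution $\lambda(t)$ exists, is unique and continuous, and satisfies $\lambda(t)/\mu(t)\to1$. We may therefore replace $\mu(t)$ by $\lambda(t)$.
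\end{proof}

\end{document}
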